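\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\G}{{\cal G}}
\newcommand{\X}{{\cal X}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Normal Approximation without Stabilization:\\
A Third Moment Theorem for the Travelling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the length of the shortest tour through $n$ independent
uniform points in a cube of dimension $d\ge3$. We prove that $T_n$ is a
concave function of a single normal variable, up to an error polynomially
smaller than its standard deviation. Stein's method then bounds the
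Kolmogorov distance from the standardized $T_n$ to the normal law by a
constant times its absolute skewness, plus $n^{-(d-2)/(2d+8)+o(1)}$. The
conjectured central limit theorem holds if and only if the skewness tends to
zero, and if and only if $P[T_n\le \E T_n]\to1/2$. We do not decide whether
these conditions hold. The method applies to a general class of Euclidean
minimization problems and uses no form of stabilization.
\end{abstract}

\section{Introduction}

Most central limit theorems in geometric probability rest on
{\em stabilization}, the property that inserting a point has only a local
effect. Building on Avram and Bertsimas \cite{AB}, Penrose and Yukich
\cite{PY} turned tail bounds on the range of this effect into rates of normal
approximation. Their logarithmic factors have since been removed and binomial
input has been covered \cite{LSY,LPS}. Weaker forms of locality suffice for
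the minimal spanning tree \cite{CS,KL}.

The best known Euclidean functional, the length $T_n$ of the shortest tour
through $n$ uniform points in a $d$-dimensional cube, is not known to
stabilize. Its law of large numbers dates from 1959 \cite{BHH}, and its
asymptotic normality is a long-standing question (see \cite{Ch1}). For $d=2$
the question was recently settled by Su \cite{Su}, by an argument in the
spirit of Aizenman and Wehr \cite{AW}. In a cube of side $L$ with unit
density of points, boundary effects are of order at most $L^{d-1}$ and
fluctuations are of order $L^{d/2}$, and Su's argument needs these orders to
agree. For $d\ge3$ we know of no result on the shape of the limit laws of
$T_n$ other than tail bounds \cite{St}. There is reason for caution, since in
these dimensions a disordered minimization problem can have two competing
ground states, as the random field Ising model does \cite{Im}. Its optimal
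value should then resemble the minimum of two normal variables.

In the present work we obtain three results for $d\ge3$. First, we show that
for a general class of minimization problems, including the shortest tour,
the optimal value is close to $g_n(N)$, where $N$ is standard normal and
$g_n$ is concave and nondecreasing. Any departure from normality therefore
has a definite sign. Second, we deduce a Berry--Esseen bound in which the
third moment of the standardized functional takes the place of all
stabilization hypotheses. Third, we verify the conditions of this bound for
the shortest tour and for its Held--Karp relaxation. For these functionals the
central limit theorem becomes equivalent to a statement about a single number,
either the skewness or the probability of lying below the mean. We stress
that we do not prove the central limit theorem itself.

Our method differs from earlier ones in needing only a one-sided estimate.
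Second order Poincar\'e inequalities such as those of \cite{LPS} require
second differences to be small in absolute value, and so require knowing how
an optimizer responds to a perturbation. For a minimum, an {\em upper} bound
on second differences comes from leaving the optimizer unchanged. For exactly
concave functions of a Gaussian vector, the representation $g(N)$ is a
classical consequence of Ehrhard's inequality \cite{Eh}, and its implications
for the median, the skewness and the upper tail are known \cite{Kw,Va,vZ}. Our
functionals are only nearly concave, and only along short segments centered
at typical configurations. We show that this is enough, by localizing
Borell's heat flow proof \cite{Bo} of Ehrhard's inequality (see \cite{vH} for
a related stochastic proof). We then need Gaussian coordinates for the sample
in which the defect of concavity is small. We obtain them by recursive median
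splitting, which recalls the partitions of Karp \cite{Ka} and the stretching
of boxes in \cite{AKT}.

\section{General results}

Let $d\ge3$. For $n\ge3$ put $L:=n^{1/d}$ and $Q:=[0,L]^d$, and let
$X_1,\ldots,X_n$ be independent and uniform in $Q$. Let $N$ denote a standard
normal variable, with distribution function $\Phi$ and density $\phi$. We
write $\|Y\|_p:=(\E|Y|^p)^{1/p}$.

A {\em weighted graph} $G$ on $\{1,\ldots,n\}$ assigns a weight $a_e\ge0$ to
each pair $e=\{i,j\}$. Ordinary graphs have weights $0$ and $1$. Edges are
always counted with their weights, so $\sum_{e\in G}f(e)$ means
$\sum_ea_ef(e)$ and the degree of $i$ is $\sum_{e\ni i}a_e$.

\begin{defn}\label{defmin}
$H$ is a {\em minimization functional} if there are a constant $\Delta$ and,
for each $n$, a nonempty compact family $\G_n$ of weighted graphs with all
degrees at most $\Delta$, such that
$$
H(x_1,\ldots,x_n)=\min_{G\in\G_n}\sum_{\{i,j\}\in G}|x_i-x_j|.
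$$
It is {\em sparse} if, in addition, each $\G_n$ is invariant under
permutations of the labels, and every configuration of distinct points has an
optimal graph with the following property: for all $r>0$, at most $\Delta$
edges of length at least $r$ have an endpoint in any given cube of side $r$.
\end{defn}

Sparseness is a deterministic condition, usually checked by exchanging two
edges. It says nothing about how far the effect of moving a point can travel.
We put $H_n:=H(X_1,\ldots,X_n)$. In our scaling the natural size of the
fluctuations of $H_n$ is $n^{1/2}$.

\begin{defn}\label{defapp}
Random variables $(Y_n)$ admit {\em concave Gaussian approximation with error}
$e_n$ if there is a constant $C$ such that for all large $n$ there are a
concave, nondecreasing, Lipschitz function $g_n:\R\to\R$ and a coupling of
$Y_n$ with $N$ satisfying
$$
\|Y_n-g_n(N)\|_4\le Ce_n,\qquad P[\,|Y_n-g_n(N)|>Ce_n]\le C/n .
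$$
\end{defn}

Our main result is the following.

\begin{theo}\label{thm1}
Let $d\ge3$ and let $H$ be a sparse minimization functional. Then, for some
constant $C$, the sequence $(H_n)$ admits concave Gaussian approximation with
error
$$
e_n=(\log n)^C\,n^{3/(d+4)}.
$$
\end{theo}

In higher dimensions the family of graphs can be arbitrary.

\begin{theo}\label{thm2}
Let $d\ge5$ and let $H$ be any minimization functional. Then, for some
constant $C$, the sequence $(H_n)$ admits concave Gaussian approximation with
error
$$
e_n=(\log n)^C\,n^{(3d+2)/(d^2+2d)}.
$$
\end{theo}

In both theorems the exponent of $n$ is less than $1/2$. To pass to normal
approximation we assume that for some $c>0$ and all large $n$,
\begin{equation}\label{mom}
\Var H_n\ge cn,\qquad \E(H_n-\E H_n)^4\le c^{-1}n^2 .
\end{equation}
We write $\widehat H_n:=(H_n-\E H_n)/(\Var H_n)^{1/2}$.

\begin{coro}\label{cor}
Suppose that the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm2}
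hold, together with (\ref{mom}). Put $\eps_n:=n^{-1/2}e_n$. Then there is a
constant $C$ such that for all large $n$,
\begin{equation}\label{be}
\sup_{t\in\R}\big|P[\widehat H_n\le t]-\Phi(t)\big|
\le C\,\big|\E\widehat H_n^3\big|+C\eps_n ,
\end{equation}
and
\begin{equation}\label{oneside}
\E\widehat H_n^3\le C\eps_n,\qquad
P[\widehat H_n\ge t]\le e^{-t^2/2}+C\eps_n\quad(t\ge0).
\end{equation}
Every subsequential limit in distribution of $\widehat H_n$ has the form
$g(N)$ with $g$ concave and nondecreasing. Moreover, the following are
equivalent:
\begin{itemize}
\item[(i)] $\widehat H_n$ converges in distribution to $N$;
\item[(ii)] $\E\widehat H_n^3\to0$;
\item[(iii)] $P[H_n\le\E H_n]\to1/2$.
\end{itemize}
\end{coro}

{\bf Remarks}
\begin{enumerate}
\item The quantity $\E\widehat H_n^3$ in (\ref{be}) is the signed third moment
of the whole functional. By (\ref{oneside}), a proof of the central limit
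theorem now needs only the one-sided bound
$\liminf_n\E\widehat H_n^3\ge0$.

\item The class of minimization functionals is closed under taking the minimum
of two of them. For this reason `concave' cannot be replaced by `affine' in
Theorem \ref{thm2}, even under (\ref{mom}); see Section \ref{secother}.

\item Under the hypotheses of Theorem \ref{thm1},
$\eps_n=(\log n)^Cn^{-(d-2)/(2d+8)}$. The exponent is $1/14$ for $d=3$ and
tends to $1/2$ as $d\to\infty$. We do not expect it to be optimal. The method
gives nothing for $d=2$, so it complements \cite{Su}.

\item We treat only uniform samples of fixed size. Poisson input does not
follow by conditioning, since a mixture of laws of the form $g(N)$ need not
have this form.
\end{enumerate}

\section{Applications}

In this section $c$ and $C$ are positive constants depending only on $d$.

\subsection{The travelling salesman problem}\label{sectsp}

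Let $T$ be the functional obtained by taking $\G_n$ to be the set of
Hamiltonian cycles, and put $T_n:=T(X_1,\ldots,X_n)$.

\begin{theo}\label{thmtsp}
Let $d\ge3$. Then $T$ is sparse and satisfies (\ref{mom}), so all conclusions
of Corollary \ref{cor} hold for $T_n$. In particular, with
$D_n:=\sup_t|P[\widehat T_n\le t]-\Phi(t)|$, for all large $n$ we have
\begin{equation}\label{tspbe}
D_n\le C\,|\E\widehat T_n^3|+C(\log n)^Cn^{-(d-2)/(2d+8)}.
\end{equation}
Conversely, $|\E\widehat T_n^3|\le CD_n(\log(2/D_n))^{3/2}$.
\end{theo}

{\em Proof.} Sparseness follows from a standard exchange argument (cf.\
\cite{CKT}). Orient an optimal tour. Suppose that two of its edges $x\to y$
and $x'\to y'$ have lengths $\ell'\ge\ell\ge r$, that $|x-x'|\le r/2$, and that
their unit direction vectors differ by at most $1/2$. The edges are then
disjoint, and
$$
|x-x'|+|y-y'|\le r/2+(r/2+\ell/2+\ell'-\ell)<\ell+\ell'.
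$$
Replacing them by $\{x,x'\}$ and $\{y,y'\}$ gives a shorter tour, which is
impossible. By the pigeonhole principle, only boundedly many edges of length
at least $r$ start in a cube of side $r$. Reversing the orientation bounds the
number which end there.

For the upper moment bound we recall the usual martingale argument \cite{St}.
For every finite set $\X$ and every point $x$,
\begin{equation}\label{insert}
0\le T(\X\cup\{x\})-T(\X)\le2\,{\rm dist}(x,\X).
\end{equation}
Reveal the points in turn and bound the distance in (\ref{insert}) using the
points not yet revealed. The $i$th martingale difference of $T_n$ is then at
most $CL(n-i+1)^{-1/d}$ in absolute value. The squares of these bounds sum to
at most $Cn$, since $d\ge3$. Azuma's inequality gives
\begin{equation}\label{azuma}
P[\,|T_n-\E T_n|\ge t\sqrt n\,]\le2e^{-ct^2},\qquad t\ge0 .
\end{equation}

Lower bounds on the fluctuations appear in \cite{Rh} for $d=2$ and in
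\cite{Ch2} for other sampling laws. We give a direct proof in our setting. We
first claim that for some $c_0>0$,
\begin{equation}\label{incr}
\E T(X_1,\ldots,X_n)-\E T(X_2,\ldots,X_n)\ge c_0 .
\end{equation}
Removing a vertex $x$ whose neighbors on the optimal tour are $y$ and $z$
saves at least
$$
s(x,y,z):=|y-x|+|z-x|-|y-z|.
$$
Since $\E T_n\le Cn$ \cite{BHH}, we can fix $\rho$ such that on average at
most $n/4$ vertices meet an edge longer than $\rho$. The set of $(y,z)$ with
$s(0,y,z)=0$ is Lebesgue null. Hence we can fix $\delta>0$ such that on
average at most $n/4$ ordered triples of distinct sample points satisfy
$|y-x|\le\rho$, $|z-x|\le\rho$ and $s(x,y,z)\le\delta$. So on average at least
$n/2$ vertices have a saving of at least $\delta$, and (\ref{incr}) follows by
symmetry.

Now put $f(x):=\E[T_n\mid X_1=x]-\E T_n$ and
$$
K(x,y):=\E[T_n\mid X_1=x,X_2=y]-f(x)-f(y)-\E T_n .
$$
Hoeffding's decomposition gives $\Var T_n\ge\binom n2\E K(X_1,X_2)^2$. A
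repeated point does not change $T$, so (\ref{incr}) says that
$\E K(X_1,X_1)\le-c_0$. Also $T$ is $2$-Lipschitz in each point, so $K$ is
$4$-Lipschitz in $y$. Restricting to the event $|X_2-X_1|\le c_0/8$ and using
Jensen's inequality, we get
$$
\E K(X_1,X_2)^2\ge\frac cn\,\E\big(|K(X_1,X_1)|-c_0/2\big)_+^2
\ge\frac{c\,c_0^2}{4n}.
$$
Thus $\Var T_n\ge cn$. With (\ref{azuma}) this gives (\ref{mom}), and hence
(\ref{tspbe}). Finally,
$$
|\E\widehat T_n^3|\le\int3t^2\,|P[\widehat T_n\le t]-\Phi(t)|\,dt
\le\int3t^2\min(D_n,Ce^{-ct^2})\,dt,
$$
which gives the converse bound. \qed

\subsection{The Held--Karp bound}

The Held--Karp bound $T^*$ is the linear programming relaxation of $T$. Here
$\G_n$ consists of the weighted graphs in which every degree is $2$ and every
cut has weight at least $2$.

\begin{theo}
Theorem \ref{thmtsp} holds with $T^*$ in place of $T$.
\end{theo}

{\em Proof.} We use two known facts. By the parsimonious property \cite{GB},
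$T^*(\X)$ is the least length of a weighted graph, on any given finite
superset of $\X$, in which every cut separating two points of $\X$ has weight
at least $2$. By Lov\'asz's splitting theorem \cite{Lo}, the edges at a vertex
of a $2k$-regular, $2k$-edge-connected multigraph can be paired so that
replacing each pair by its shortcut leaves a $2k$-edge-connected multigraph on
the other vertices.

The first fact gives (\ref{insert}), and so (\ref{azuma}). To check
sparseness, consider an optimal graph and a cube of side $r$. Let $W$ be the
total weight of the edges of length at least $r$ with an endpoint in the cube.
Fix an $(r/4)$-net of bounded size in the concentric cube of side $3r$. From
each of these edges remove a segment of length $r$ starting at an endpoint in
the cube, and join both ends of the segment to the nearest net points, with
the same weight. Then add a tour through the net. A cut which splits the net
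has weight at least $2$, and no other cut loses weight. The length changes by
at most $-Wr/2+Cr$, so $W\le2C$.

For (\ref{incr}), take an optimal graph with rational weights, clear
denominators, and apply the second fact at $x$. This removes $x$ by shortcuts
of total weight $1$. None of them is a loop, since degrees cannot drop. If $x$
is not the first point of one of the exceptional triples above, the saving is
at least $\delta(1-w_x)$, where $w_x$ is the weight of the edges at $x$ longer
than $\rho$. Since $\sum_xw_x\le2T^*_n/\rho\le2T_n/\rho$, we again obtain
(\ref{incr}). The rest of the proof is unchanged. \qed

\subsection{Other problems, and a non-normal example}\label{secother}

The exchange argument of Section \ref{sectsp} shows that the minimal matching
is sparse, so Theorem \ref{thm1} applies to it. Theorem \ref{thm2} applies
without further checking to shortest spanning trees with a degree bound,
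shortest tours alternating between two samples, shortest cycles through a
prescribed number of the points, and shortest copies of any prescribed graph
of bounded degree. We have not checked (\ref{mom}) for these examples.

Non-normal limits do occur. Let $d\ge5$ and $n=2m$, and let $\G_n$ consist of
the cycles whose vertex set is $\{1,\ldots,m\}$ or $\{m+1,\ldots,2m\}$. Up to
scaling, $H_n$ is the minimum of two independent copies of $T_m$. By Theorem
\ref{thmtsp} and (\ref{azuma}), condition (\ref{mom}) holds and each
subsequential limit of $\widehat H_n$ is an affine image of $\min(g(N),g(N'))$.
Here $N'$ is an independent copy of $N$, and $g$ is concave, nondecreasing and
nonconstant. Suppose this minimum were normal with variance $\sigma^2$. Then
$P[g(N)>t]$ would be the square root of a normal tail, so $g(s)/s$ would tend
to $\sqrt2\sigma$ as $s\to\infty$ and to $\sigma$ as $s\to-\infty$. This
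contradicts concavity.

\section{Proof of Theorems}

From now on $C$ may depend on $d$, $\Delta$ and the constant in (\ref{mom}),
and $n$ is large. We write $a\lesssim b$ if $a\le C(\log n)^Cb$, and
$a\asymp b$ if $a/b$ lies between positive constants. Events hold {\em with
overwhelming probability} if their complements have probability $O(n^{-k})$
for every $k$. Let $\gamma$ be the standard Gaussian measure on $\R^m$. No
constant depends on $m$.

\subsection{A local form of Ehrhard's inequality}

Ehrhard's inequality bounds from below the Gaussian measure of the set of
midpoints of $x\in A$ and $y\in B$. Typical pairs are at distance of order
$\sqrt m$. The next lemma shows that, at a small cost, pairs at bounded
distance suffice.

\begin{lemm}\label{ehr}
Let $M>0$ and $\delta:=\Phi(-M)$. Let $A,B,D\subset\R^m$ be Borel sets with
$\gamma(A)>\delta$ and $\gamma(B)>\delta$. Suppose that $(x+y)/2\in D$
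whenever $x\in A$, $y\in B$ and $|x-y|\le12M$. Then
$$
\gamma(D)+\delta\ge\Phi\left(\frac{\Phi^{-1}(\gamma(A)-\delta)
+\Phi^{-1}(\gamma(B)-\delta)}2\right).
$$
\end{lemm}

{\em Proof.} By regularity of $\gamma$ we may assume that $A$ and $B$ are
compact and $D$ is open. Let $U_1$ equal $M$ on $A$ and $-3M$ off $A$, and
define $U_2$ in the same way from $B$. Let $U_0$ equal $M$ on $D$ and $-M$ off
$D$. Let $W$ be a standard Brownian motion in $\R^m$. For $0\le t<1$ and
$j=0,1,2$ put
$$
u_j(t,x):=\Phi^{-1}\big(\E\Phi(U_j(x+W_{1-t}))\big).
$$
These functions are smooth, $|u_j|\le3M$, and the heat equation gives
\begin{equation}\label{pde}
\partial_tu_j+\tfrac12\sum_k\partial_{x_k}^2u_j=\tfrac12u_j|\nabla u_j|^2 .
\end{equation}
We also have the gradient bound of Bakry and Ledoux \cite{BL},
\begin{equation}\label{grad}
|\nabla u_j(t,x)|\le(1-t)^{-1/2}.
\end{equation}
Indeed, if $0\le f\le1$, the derivative of $p:=\E f(x+W_s)$ in the direction
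of a unit vector $e$ is $s^{-1}\E[f(x+W_s)\,e\cdot W_s]$. For given $p$ this
is largest when $f$ is the indicator of a half-space, in which case it equals
$s^{-1/2}\phi(\Phi^{-1}(p))$.

Define processes $Y^1$ and $Y^2$, started at $0$, by
$$
dY^j=dW-\tfrac12u_j\,(p_0+p_j)\,dt,\qquad j=1,2.
$$
Here $Y^0:=(Y^1+Y^2)/2$, and $u_j$ and $p_j:=\nabla u_j$ are evaluated at
$(t,Y^j_t)$. The coefficients are Lipschitz on compact subintervals of
$[0,1)$, so the solution exists. By (\ref{grad}), each drift has norm at most
$3M(1-t)^{-1/2}$. Hence the limits $Y^j_1$ exist and
\begin{equation}\label{close}
|Y^1_1-Y^2_1|\le12M .
\end{equation}
Put $h_t:=u_0-(u_1+u_2)/2$. By It\^o's formula and (\ref{pde}), the drift of
$h$ is
$$
\tfrac12u_0|p_0|^2-\tfrac14\sum_{j=1}^2u_j|p_j|^2
-\tfrac14\sum_{j=1}^2u_j\,(p_0+p_j)\cdot(p_0-p_j)=\tfrac12|p_0|^2h_t .
$$
So $h_t\exp(-\frac12\int_0^t|p_0|^2ds)$ is a bounded martingale, and
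$h_0\ge\E\min(h_t,0)$ for all $t<1$.

We claim that $\liminf_{t\to1}h_t\ge0$. If $Y^1_1\in A$ and $Y^2_1\in B$, then
$Y^0_1\in D$ by (\ref{close}). As $D$ is open, $u_0\to M$, while $u_1$ and
$u_2$ are at most $M$. Otherwise, as $A$ and $B$ are closed, one of $u_1,u_2$
tends to $-3M$, while the other is at most $M$ and $u_0\ge-M$. This proves the
claim, and bounded convergence gives $h_0\ge0$. The lemma follows because
$\Phi(u_0(0,0))\le\gamma(D)+\delta$, $\Phi(u_1(0,0))\ge\gamma(A)-\delta$ and
$\Phi(u_2(0,0))\ge\gamma(B)-\delta$. \qed

\begin{lemm}\label{semi}
For each $n$ let $\xi$ be a standard Gaussian vector in $\R^m$, where
$m=m(n)$. Let $\Psi=\Psi_n:\R^m\to[0,n^3]$ be Borel, and let $e_n\ge1$.
Suppose that $\xi$ lies with overwhelming probability in a Borel set $\Omega$
such that
\begin{equation}\label{semieq}
\Psi(z+w)+\Psi(z-w)-2\Psi(z)\le e_n\qquad
\text{for }z\in\Omega,\ |w|\le\log n .
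\end{equation}
Then $(\Psi_n(\xi))$ admits concave Gaussian approximation with error $e_n$.
\end{lemm}

{\em Proof.} Let $q(s):=\inf\{t:\gamma(\Psi\le t)\ge\Phi(s)\}$. Then $q$ is
nondecreasing, we can couple $\xi$ and $N$ so that $\Psi(\xi)=q(N)$, and
\begin{equation}\label{quant}
\gamma(\Psi>q(s))\le\Phi(-s)\le\gamma(\Psi\ge q(s)).
\end{equation}
Put $K:=20\sqrt{\log n}$ and let $s,t\in[-K-1,K+1]$. Set
$b:=(q(s)+q(t)-e_n)/2$. By (\ref{semieq}), Lemma \ref{ehr} applies with
$M:=(\log n)/6$ and
$$
A:=\{\Psi\ge q(s)\},\qquad B:=\{\Psi\ge q(t)\},\qquad
D:=\{\Psi\ge b\}\cup\Omega^c .
$$
Both $\Phi(-M)$ and $\gamma(\Omega^c)$ decay faster than any power of $n$,
whereas on $[-K-2,K+2]$ the density $\phi$ is bounded below by a fixed power
of $n$. Hence for large $n$, uniformly in $s$ and $t$,
$$
\gamma(\Psi\ge b)>\Phi\big(-\tfrac{s+t}2-n^{-50}\big).
$$
By (\ref{quant}) this implies
\begin{equation}\label{shift}
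q\big(\tfrac{s+t}2+n^{-50}\big)\ge\tfrac12\big(q(s)+q(t)-e_n\big).
\end{equation}

Let $\bar q(s)$ be the average of $q$ over $[s,s+n^{-20}]$. Then $\bar q$ is
nondecreasing and $n^{23}$-Lipschitz, and
\begin{equation}\label{qbar}
\E|\bar q(N)-q(N)|\le\int\big(q(s+n^{-20})-q(s)\big)\,ds\le n^{-17}.
\end{equation}
Averaging (\ref{shift}) and using the Lipschitz bound, we obtain
$$
\bar q\big(\tfrac{s+t}2\big)\ge\tfrac12\big(\bar q(s)+\bar q(t)\big)-e_n,
\qquad s,t\in[-K,K].
$$
Fix $[s,t]\subset[-K,K]$, and let $a$ be the largest amount by which the chord
of $\bar q$ over $[s,t]$ exceeds $\bar q$. A point where this amount is
attained is the midpoint of an endpoint and another point of $[s,t]$. So
$a\le a/2+e_n$, that is, $a\le2e_n$. The least concave majorant $g$ of
$\bar q$ on $[-K,K]$ therefore satisfies $\bar q\le g\le\bar q+2e_n$. It is
nondecreasing and $n^{23}$-Lipschitz.

Extend $g$ to $\R$ with slope $0$ on the right and slope $n^{23}$ on the left.
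For $|s|>K$ we have $|g(s)-\bar q(s)|\le n^3+n^{23}|s|$, and
$P[|N|>K]\le2n^{-200}$. Combining these bounds with (\ref{qbar}) and
$|\bar q-q|\le n^3$ gives both inequalities in Definition \ref{defapp}. \qed

\subsection{Auxiliary lemmas}

The first lemma is where Stein's method enters. We use the Stein kernel of a
function of a Gaussian variable, as in \cite{NP}, and observe that concavity
makes it monotone. The sign of the third moment and the tail bound are known
\cite{Va,vZ}.

\begin{lemm}\label{stein}
Let $g$ be concave, nondecreasing and Lipschitz. Suppose that $Y:=g(N)$ has
mean $0$ and variance $1$. Then $\E Y^3\le0$, $P[Y\ge t]\le e^{-t^2/2}$ for
$t\ge0$, and
$$
\sup_t|P[Y\le t]-\Phi(t)|\le2\,(\E Y^4)^{1/2}\,|\E Y^3| .
$$
\end{lemm}

{\em Proof.} Put $I(y):=\E[Y\1_{N>y}]$ and $\tau:=g'I/\phi$, where $g'$ is the
right derivative. Since $I'=-g\phi$, integration by parts gives
\begin{equation}\label{kernel}
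\E[Yf(Y)]=\E[\tau(N)f'(Y)]
\end{equation}
for locally Lipschitz $f$ whose derivative grows at most exponentially. In
particular $\E\tau(N)=1$. By Mehler's formula,
$$
I(y)/\phi(y)=\int_0^1\E g'\big(sy+\sqrt{1-s^2}\,N\big)\,ds .
$$
So $\tau$ is a product of two bounded, nonnegative, nonincreasing functions,
and $\nu:=-d\tau$ is a finite positive measure. Taking $f(x)=x^2$ in
(\ref{kernel}) yields
$$
\E Y^3=2\,\E[Y\tau(N)]=-2\int I\,d\nu .
$$
As a function of $\Phi(y)\in[0,1]$, the quantity $I(y)$ is concave, vanishes
at both ends, and has maximum $\frac12\E|Y|$. Hence
$I\ge\frac12\E|Y|\min(\Phi,1-\Phi)$, and
$$
-\E Y^3\ge\E|Y|\int\min(\Phi,1-\Phi)\,d\nu
=\E|Y|\;\E|\tau(N)-\tau(0)|\ge\tfrac12\,\E|Y|\;\E|\tau(N)-1| .
$$
The Stein equation $f'(x)-xf(x)=\1_{x\le t}-\Phi(t)$ has a solution with
$|f'|\le1$ (Lemma 2.3 of \cite{CGS}). So (\ref{kernel}) gives
$|P[Y\le t]-\Phi(t)|\le\E|\tau(N)-1|$. Since
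$\E|Y|\ge(\E Y^4)^{-1/2}$ by H\"older's inequality, the last assertion
follows.

For $\theta\ge0$, the variables $\tau(N)$ and $e^{\theta Y}$ are monotone in
$N$ in opposite directions. So (\ref{kernel}) gives
$\E[Ye^{\theta Y}]\le\theta\,\E e^{\theta Y}$. Hence
$\E e^{\theta Y}\le e^{\theta^2/2}$, which implies the tail bound. \qed

The Euclidean norm has no bounded second derivative at the origin. The next
two lemmas deal with this.

\begin{lemm}\label{pairs}
With overwhelming probability the points $X_i$ are distinct and the following
holds for all $r\in(0,1]$ and all axis-parallel boxes $A$ with sides at least
$1$. The number of pairs of sample points in $A$ at distance at most $r$ is at
most $C(\log n)^4(1+|A|r^d)$, where $|A|$ is the volume of $A$.
\end{lemm}

{\em Proof.} It suffices to treat boxes with integer corners in
$[0,\lceil L\rceil]^d$ and dyadic $r\ge1/n$. There are polynomially many such
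choices, so we may fix one. Put $k:=(\log n)^2$. With overwhelming probability
no unit lattice cube contains more than $k$ points. Reveal the points in turn,
stopping if this bound is exceeded. Given the past, $X_i$ falls within
distance $r$ of an earlier point of $A$ with probability at most
$Ck|A|r^d/n$. By comparison with a binomial variable, with overwhelming
probability this happens for at most $Ck(1+|A|r^d)$ values of $i$. Each of
them accounts for at most $3^dk$ pairs. \qed

\begin{lemm}\label{second}
Let $u:[-1,1]\to\R^d$ be twice continuously differentiable, and let $\eta>0$.
Then
$$
|u(1)|+|u(-1)|-2|u(0)|\le\eta\1_{|u(0)|<\eta}+\sup|\ddot u|
+\frac{\sup|\dot u|^2}{|u(0)|\vee\eta}.
$$
\end{lemm}

{\em Proof.} Put $\rho:=|u(0)|\vee\eta$. Apply $|z|\le(|z|^2+\rho^2)/(2\rho)$
to $z=u(\pm1)$ and expand around $u(0)$. The left side is then at most
$$
\frac{(\rho-|u(0)|)^2}\rho+\frac{u(0)}\rho\cdot\big(u(1)+u(-1)-2u(0)\big)
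+\sum_\pm\frac{|u(\pm1)-u(0)|^2}{2\rho}.
$$
These three terms are bounded by the three terms in the statement. \qed

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Both proofs use the following consequence of Lemma \ref{second}. Suppose that
points move along smooth paths $x_i(t)$, $|t|\le1$, and that $x(0)$ has the
property in Lemma \ref{pairs}. Let $G$ be optimal for $x(0)$. For $e=\{i,j\}$
put $u_e:=x_i-x_j$ and $|e|:=|u_e(0)|$. The same graph $G$ is admissible for
$x(1)$ and $x(-1)$. Hence for $\eta\in(0,1]$,
\begin{align}
&H(x(1))+H(x(-1))-2H(x(0))\nonumber\\
&\qquad\lesssim1+n\eta^{d+1}+\sum_i\sup_t|\ddot x_i|
+\sum_{e\in G}\frac{\sup_t|\dot u_e|^2}{|e|\vee\eta}.\label{basic}
\end{align}
Note also that $0\le H\le n^3$ on $Q^n$ for large $n$.

\medskip
{\em Proof of Theorem \ref{thm2}.} Write $X_i=L\Phi(\xi_i)$, where the $\xi_i$
are independent standard Gaussian vectors in $\R^d$ and $\Phi$ acts on each
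coordinate. Along the segment $\xi+tw$ we have $|\dot x_i|\le L|w_i|$ and
$|\ddot x_i|\le L|w_i|^2$. Degrees are bounded, so for $|w|\le\log n$ the
right side of (\ref{basic}) is $\lesssim n\eta^{d+1}+L^2/\eta$. With
$\eta:=n^{-(d-2)/(d^2+2d)}$, both terms equal $n^{(3d+2)/(d^2+2d)}$. Now apply
Lemma \ref{semi}. \qed

For $d=3$ and $d=4$ the term $L^2$ is too large. We shall use coordinates in
which nearby points move together.

\medskip
{\em Proof of Theorem \ref{thm1}.} Put
$$
R:=n^{1/(d+4)},\qquad\eta:=1/R,\qquad J:=\lfloor\log_2(n/R^d)\rfloor .
$$
We proceed in five steps.

\medskip
(i) {\em Gaussian coordinates.} Consider the binary tree of depth $J$, and
write $|v|$ for the depth of a node $v$. We give each node a box $Q_v$ and a
number $n_v$, starting with $Q$ and $n$ at the root.

An internal node $v$ has children $v0$ and $v1$, with
$n_{v0}:=\lfloor(n_v-1)/2\rfloor$ and $n_{v1}:=n_v-1-n_{v0}$. Let $\xi_v$ be a
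standard Gaussian vector in $\R^{2n_v+2}$, let $\xi_v'$ consist of its first
$2n_{v0}+2$ coordinates, and put
$$
B_v:=|\xi'_v|^2/|\xi_v|^2 .
$$
Cut $Q_v$ perpendicularly to axis number $1+(|v|\bmod d)$, in the proportions
$B_v$ and $1-B_v$, to get $Q_{v0}$ and $Q_{v1}$. Place one {\em cut point} on
the common face, at a relative position $U_v$ which is uniform in
$[0,1]^{d-1}$. In the box of each leaf $v$ place $n_v$ {\em leaf points}, at
relative positions $\Phi(\xi_i)$, where the $\xi_i$ are standard Gaussian
vectors in $\R^d$. All the variables $\xi_v$, $\xi_i$ and $U_v$ are
independent. Write $\xi$ for the vector of all Gaussian coordinates, and
$U:=(U_v)$.

The variable $B_v$ has the ${\rm Beta}(n_{v0}+1,n_{v1}+1)$ distribution, which
is that of the $(n_{v0}+1)$th smallest of $n_v$ uniform variables. Given that
order statistic, the points on its two sides form independent uniform samples
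from the two sub-boxes. By induction, the set of $n$ points just constructed
has the law of $\{X_1,\ldots,X_n\}$. Since $H$ is symmetric, its value
$H(\xi,U)$ on this set has the law of $H_n$.

We say that point $i$ {\em belongs to} $v$, and write $i\in v$, if it was
placed at $v$ or at a descendant of $v$. Exactly $n_v$ points belong to $v$.
They lie in $Q_v$, and no other point lies in the interior of $Q_v$. Put
$\ell_v:=L2^{-|v|/d}$. Then $n_v\asymp\ell_v^d$, and $\ell_v\asymp R$ at the
leaves.

Let $\Omega_0$ be the set of $\xi$ such that $|\xi_v|^2\ge n_v$ and
$|B_v-\frac12|\le n_v^{-1/4}$ for all internal $v$. Every $n_v$ exceeds a fixed
positive power of $n$. So tail bounds for chi-squared variables show that
$\xi\in\Omega_0$ with overwhelming probability.

\medskip
(ii) {\em Motion of the points.} Fix $U$, $\xi\in\Omega_0$ and $|w|\le\log n$.
Let $x_i(t)$ be the points obtained from $\xi+tw$, for $|t|\le1$. For internal
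$v$ put $b_v:=|w_v|/\sqrt{n_v}$, and for a cut point $i$ put $w_i:=0$. Sums
involving $b_v$ run over internal nodes. Note that
\begin{equation}\label{norm}
\sum_i|w_i|^2+\sum_vn_vb_v^2=|w|^2\lesssim1 .
\end{equation}
Along the segment $|\xi_v+tw_v|^2\ge n_v/2$, so differentiation gives
$$
|\dot B_v|\le Cb_v,\qquad|\ddot B_v|\le Cb_v^2 .
$$
In particular $|B_v(t)-\frac12|\le2n_v^{-1/4}$. The sum of these errors along
a branch tends to zero, so all sides of $Q_v(t)$ are $\asymp\ell_v$.

The position $x_i$ is a function of the variables $B_v$ with $i\in v$ and,
for a leaf point, of the coordinates of $\Phi(\xi_i)$. It is affine in each of
these separately, and it stays in $Q$ as they range over $[0,1]$. Its first
and second partial derivatives in these variables are therefore at most $CL$.
Hence
$$
|\ddot x_i|\le CL\Big(|w_i|+\sum_{v\ni i}b_v\Big)^2 .
$$
The sum has at most $J$ terms. By the Cauchy--Schwarz inequality and
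(\ref{norm}),
\begin{equation}\label{acc}
\sum_i\sup_t|\ddot x_i|\lesssim L .
\end{equation}

For the velocities we need more care. We have
$|\partial x_i/\partial B_v|\le C\ell_v$ for $i\in v$, and the derivative of a
leaf point with respect to $\xi_i$ is at most $CR$. For $e=\{i,j\}$, let
$v(e)$ be the deepest node to which both points belong, and put
$\ell(e):=\ell_{v(e)}$. Suppose that $v$ is a strict ancestor of $v(e)$. Then
both points belong to the same child of $v$, and $B_v$ enters $u_e$ only as a
factor $B_v$ or $1-B_v$ in one coordinate. Thus
$|\partial u_e/\partial B_v|\le C|u_e|\le C\ell(e)$. Say that $e$ {\em meets}
$v$ if at least one of its endpoints belongs to $v$. We have shown that
\begin{equation}\label{vel}
\sup_t|\dot u_e|\le CR(|w_i|+|w_j|)
+C\sum_{v:\ e\text{ meets }v}\min(\ell_v,\ell(e))\,b_v .
\end{equation}

\medskip
(iii) {\em Edges leaving a box.} Suppose in addition that $x(0)$ has the
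property in Lemma \ref{pairs}, and let $G$ be an optimal graph for $x(0)$ as in
Definition \ref{defmin}. Say that $e$ {\em leaves} $v$ if exactly one of its
endpoints belongs to $v$. We claim that for every node $v$,
\begin{equation}\label{leave}
W_v:=\sum_{e\in G:\ e\text{ leaves }v}\frac1{|e|\vee\eta}
\lesssim\ell_v^{d-1}+\frac1\eta .
\end{equation}
Such an edge has an endpoint in $Q_v$ and intersects $\partial Q_v$. By
sparseness, at most $C$ of these edges are longer than $\ell_v$. For
$1\le r\le\ell_v$, those with length in $[r,2r]$ have an endpoint within
distance $2r$ of $\partial Q_v$. This region is covered by
$C(\ell_v/r)^{d-1}$ cubes of side $r$, so there are at most
$C(\ell_v/r)^{d-1}$ such edges. For $r\le1$, those with length at most $r$ lie
in one of $2d$ slabs of thickness $2$ around the faces of $Q_v$. By Lemma
\ref{pairs} their number is $\lesssim1+\ell_v^{d-1}r^d$. Summing over dyadic
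values of $r\ge\eta$ proves (\ref{leave}).

\medskip
(iv) {\em The second difference.} Fix an internal node $v$, and let $e$ meet
$v$. If $v(e)$ is a leaf then $\ell(e)\le CR$, and there are at most
$\Delta n_v$ such edges. Otherwise, either $e$ leaves $v$, or $v(e)$ is $v$ or
an internal descendant of $v$ and $e$ leaves a child of $v(e)$. Therefore
$$
\sum_{e\in G:\ e\text{ meets }v}\frac{\min(\ell_v,\ell(e))^2}{|e|\vee\eta}
\le\frac{Cn_vR^2}\eta+C\sum_{v'}\ell_{v'}^2W_{v'},
$$
where $v'$ runs over $v$ and its descendants. At a depth where
$\ell_{v'}=\ell$ there are at most $Cn_v\ell^{-d}$ such nodes. By
(\ref{leave}) they contribute
$$
\lesssim n_v(\ell+\ell^{2-d}/\eta)\le n_v(L+1/\eta).
$$
There are at most $J+1$ depths, so the sum over $e$ is
$\lesssim n_v(R^2/\eta+L)$. The sum in (\ref{vel}) has at most $2J$ terms. So
the Cauchy--Schwarz inequality and (\ref{norm}) give
$$
\sum_{e\in G}\frac{\sup_t|\dot u_e|^2}{|e|\vee\eta}
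\lesssim\frac{R^2}\eta\sum_i|w_i|^2
+\Big(\frac{R^2}\eta+L\Big)\sum_vn_vb_v^2\lesssim\frac{R^2}\eta+L .
$$
Our choices make $n\eta^{d+1}=R^2/\eta=R^3\ge L$. By (\ref{basic}) and
(\ref{acc}),
\begin{equation}\label{diff}
H(\xi+w,U)+H(\xi-w,U)-2H(\xi,U)\lesssim R^3 .
\end{equation}

\medskip
(v) {\em Averaging over the cut points.} Let $\Psi(\xi)$ be the mean of
$H(\xi,U)$ over $U$. Let $\Omega$ be the set of $\xi\in\Omega_0$ for which the
conditional probability, given $\xi$, that the property in Lemma \ref{pairs}
fails is at most $n^{-3}$. By Markov's inequality, $\xi\in\Omega$ with
overwhelming probability. Averaging (\ref{diff}) and using $0\le H\le n^3$, we
see that (\ref{semieq}) holds with $e_n=(\log n)^CR^3$. By Lemma \ref{semi},
$\Psi(\xi)$ admits concave Gaussian approximation with this error.

It remains to compare $H(\xi,U)$ with $\Psi(\xi)$. For $\xi\in\Omega_0$,
changing $U_v$ moves a single point by at most $C\ell_v$, and so changes $H$ by
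at most $C\ell_v$. Since $d\ge3$,
$$
\sum_v\ell_v^2\le L^2\sum_{k\le J}2^{k(1-2/d)}\le CnR^{2-d}=CR^6 .
$$
By the bounded differences inequality, $|H(\xi,U)-\Psi(\xi)|\le R^3\log n$ with
overwhelming probability. This difference never exceeds $n^3$, so its $L^4$
norm is also $\lesssim R^3$. As $R^3=n^{3/(d+4)}$, the proof is complete. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $Y_n$ be $g_n(N)$ standardized to have mean $0$ and variance $1$, and put
$\theta_n:=(\Var g_n(N)/\Var H_n)^{1/2}$. By Definition \ref{defapp} and
(\ref{mom}), for large $n$ we have $|\theta_n-1|\le C\eps_n$,
$\|Y_n\|_4\le C$, and
$$
\|\widehat H_n-Y_n\|_4\le C\eps_n,\qquad
P[\,|\widehat H_n-\theta_nY_n|>C\eps_n]\le C/n .
$$
It follows that $|\E\widehat H_n^3-\E Y_n^3|\le C\eps_n$. It also follows that
the Kolmogorov distance from $\widehat H_n$ to $N$ exceeds that from $Y_n$ to
$N$ by at most $C\eps_n$. Now (\ref{be}) and (\ref{oneside}) follow from Lemma
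\ref{stein}.

Write $Y_n=\bar g_n(N)$. Since $\bar g_n$ is monotone and $\E|Y_n|\le1$, we
have $|\bar g_n(y)|\le1/\Phi(-|y|)$. Being concave, the functions $\bar g_n$
are therefore uniformly Lipschitz on compact sets. So every subsequence has a
further subsequence along which $\bar g_n$ converges locally uniformly to a
concave nondecreasing function $g$. Along it, $\widehat H_n$ converges in
distribution to $g(N)$. The bound on fourth moments shows that $g(N)$ has mean
$0$ and variance $1$.

By the same bound (i) implies (ii), and by (\ref{be}) (ii) implies (i).
Clearly (i) implies (iii). If (i) fails, then one of the limit functions $g$
is not affine. Jensen's inequality is then strict and gives
$g(0)>\E g(N)=0$, so that $P[g(N)\le0]<1/2$. Along the corresponding
subsequence $\limsup P[\widehat H_n\le0]<1/2$, and (iii) fails. \qed

\begin{thebibliography}{99}\small

\bibitem{AW} M. Aizenman and J. Wehr (1990). Rounding effects of quenched
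randomness on first-order phase transitions. {\em Comm. Math. Phys.}
{\bf 130}, 489--528.

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady (1984). On optimal
matchings. {\em Combinatorica} {\bf 4}, 259--264.

\bibitem{AB} F. Avram and D. Bertsimas (1993). On central limit theorems in
geometrical probability. {\em Ann. Appl. Probab.} {\bf 3}, 1033--1046.

\bibitem{BL} D. Bakry and M. Ledoux (1996). L\'evy--Gromov's isoperimetric
inequality for an infinite dimensional diffusion generator. {\em Invent.
Math.} {\bf 123}, 259--281.

\bibitem{BHH} J. Beardwood, J. H. Halton and J. M. Hammersley (1959). The
shortest path through many points. {\em Proc. Cambridge Philos. Soc.}
{\bf 55}, 299--327.

\bibitem{Bo} C. Borell (2003). The Ehrhard inequality. {\em C. R. Math. Acad.
Sci. Paris} {\bf 337}, 663--666.

\bibitem{CKT} B. Chandra, H. Karloff and C. Tovey (1999). New results on the
old $k$-opt algorithm for the traveling salesman problem. {\em SIAM J.
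Comput.} {\bf 28}, 1998--2029.

\bibitem{Ch1} S. Chatterjee (2014). A short survey of Stein's method.
{\em Proc. International Congress of Mathematicians, Seoul}, Vol. IV, 1--24.

\bibitem{Ch2} S. Chatterjee (2019). A general method for lower bounds on
fluctuations of random variables. {\em Ann. Probab.} {\bf 47}, 2140--2171.

\bibitem{CS} S. Chatterjee and S. Sen (2017). Minimal spanning trees and
Stein's method. {\em Ann. Appl. Probab.} {\bf 27}, 1588--1645.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao (2011). {\em Normal
Approximation by Stein's Method.} Springer.

\bibitem{Eh} A. Ehrhard (1983). Sym\'etrisation dans l'espace de Gauss.
{\em Math. Scand.} {\bf 53}, 281--301.

\bibitem{GB} M. X. Goemans and D. J. Bertsimas (1993). Survivable networks,
linear programming relaxations and the parsimonious property. {\em Math.
Programming} {\bf 60}, 145--166.

\bibitem{Im} J. Z. Imbrie (1985). The ground state of the three-dimensional
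random-field Ising model. {\em Comm. Math. Phys.} {\bf 98}, 145--176.

\bibitem{Ka} R. M. Karp (1977). Probabilistic analysis of partitioning
algorithms for the traveling-salesman problem in the plane. {\em Math. Oper.
Res.} {\bf 2}, 209--224.

\bibitem{KL} H. Kesten and S. Lee (1996). The central limit theorem for
weighted minimal spanning trees on random points. {\em Ann. Appl. Probab.}
{\bf 6}, 495--527.

\bibitem{Kw} S. Kwapie\'n (1994). A remark on the median and the expectation
of convex functions of Gaussian vectors. In {\em Probability in Banach Spaces
9}, Birkh\"auser, 271--272.

\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich (2019). Normal
approximation for stabilizing functionals. {\em Ann. Appl. Probab.} {\bf 29},
931--993.

\bibitem{LPS} G. Last, G. Peccati and M. Schulte (2016). Normal approximation
on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and
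stabilization. {\em Probab. Theory Related Fields} {\bf 165}, 667--723.

\bibitem{Lo} L. Lov\'asz (1979). {\em Combinatorial Problems and Exercises.}
North-Holland.

\bibitem{NP} I. Nourdin and G. Peccati (2009). Stein's method on Wiener chaos.
{\em Probab. Theory Related Fields} {\bf 145}, 75--118.

\bibitem{PY} M. D. Penrose and J. E. Yukich (2004). Normal approximation in
geometric probability. arXiv:math/0409088.

\bibitem{Rh} W. T. Rhee (1991). On the fluctuations of the stochastic
traveling salesperson problem. {\em Math. Oper. Res.} {\bf 16}, 482--489.

\bibitem{St} J. M. Steele (1997). {\em Probability Theory and Combinatorial
Optimization.} SIAM.

\bibitem{Su} Z.-Y. Su (2026). A boundary comparison method for Gaussian
fluctuations in planar Euclidean optimization. arXiv:2611.31241.

\bibitem{Va} P. Valettas (2019). On the tightness of Gaussian concentration
for convex functions. {\em J. Anal. Math.} {\bf 139}, 341--367.

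\bibitem{vH} R. van Handel (2018). The Borell--Ehrhard game. {\em Probab.
Theory Related Fields} {\bf 170}, 555--585.

\bibitem{vZ} W. R. van Zwet (1964). {\em Convex Transformations of Random
Variables.} Mathematisch Centrum, Amsterdam.

\end{thebibliography}

\end{document}
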